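\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The global engulfing property]{A characterization of the global
engulfing property for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded convex domains and the Dirichlet data for which the
sections of all solutions of $\lambda\le\det D^2\phi\le\Lambda$ have the
engulfing property up to the boundary, for large $\lambda$ and arbitrary
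$\Lambda$. For zero boundary values there is no restriction on $\lambda$. The
sufficiency part contains the theorem of Le and Nguyen, which assumes quadratic
separation. On a smooth convex domain, a solution with zero boundary values has
the engulfing property if and only if the boundary is of finite type and at
most one principal curvature vanishes at each point.
\end{abstract}
\maketitle

\section{Introduction}

Much of the real analysis attached to the Monge--Amp\`ere equation
\begin{equation}\label{MA}
\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega,\qquad
\phi=f\quad\text{on }\p\Omega
\end{equation}
rests on the engulfing property, which is the triangle inequality for the
sections of $\phi$. For interior sections it comes from the work of Caffarelli
\cite{C1,C2} and Guti\'errez--Huang \cite{GH}. Le and Nguyen
\cite[Theorem 2.1]{LN} proved it for all sections, provided that $\Omega$
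satisfies a uniform interior ball condition and
\begin{equation}\label{QS}
c|x-y|^2\le\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\le C|x-y|^2
\quad\text{for }x,y\in\p\Omega.
\end{equation}
Their theorem is used in the boundary theory of the linearized equation
\cite{LN2,L}, and its proof depends on Savin's Localization Theorem
\cite{S1,S2}. The latter has since been extended to degenerate and singular
right hand sides \cite{S3,SZ1} and to equations generated by a cost function
\cite{JLLS}, always for boundary values of quadratic growth. For more general
data, global H\"older estimates for the gradient are known
\cite{SZ2,CTW,HLZ}. Such estimates are a consequence of engulfing, but they do
not determine the shape of sections.

The aim of this paper is to find out exactly which domains and boundary values
produce the engulfing property. The answer consists of three conditions on the
data. The first is a quasi-symmetry condition on $\p\Omega$. The second says
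that the expected normal size of a boundary section is sublinear in its height.
The third says that, as the height decreases, this normal size shrinks at least
as fast as every tangential size, up to an arbitrarily small power. Quadratic
separation is a borderline case of the third condition.

To prove sufficiency we establish a localization theorem for anisotropic data.
Two ideas are taken from Savin \cite{S1,S2}: a section of small volume admits a
barrier with positive normal slope, and a degenerate section improves at
smaller heights. Savin obtains the improvement by compactness and induction on
the dimension. Here it comes from a power decay estimate, proved by applying
the barrier to tilted solutions. The passage from boundary sections to all
sections follows the dichotomy of \cite{LN}. To prove necessity we construct
solutions with prescribed degenerate sections by means of an obstacle problem.

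Section~\ref{s2} contains the statements. Section~\ref{s3} describes the
boundary data and constructs the barriers. In Section~\ref{s4} we prove
localization, volume growth and engulfing. Necessity is proved in
Section~\ref{s5}, and the applications in Section~\ref{s6}.

\section{Statement of the main results}\label{s2}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let
$f\in C(\Ob)$ be convex. For $0<\lambda\le\Lambda$, let $\U(\lambda,\Lambda)$
be the set of convex Aleksandrov solutions $\phi\in C(\Ob)$ of \eqref{MA}.
Differentiability at a boundary point is understood relative to $\Ob$. We write
\[
D_\phi(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x),\qquad
S_\phi(x,t)=\{y\in\Ob:D_\phi(x,y)<t\}.
\]
We say that $\phi$ is \emph{$\theta$-engulfing} if it is differentiable at
every point of $\Ob$ and
\[
x\in\Ob,\quad t>0,\quad y\in S_\phi(x,t)\quad\Longrightarrow\quad
S_\phi(x,t)\subset S_\phi(y,\theta t).
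\]
It is \emph{engulfing} if this holds for some $\theta$.

Suppose that $\p\Omega\in C^1$, with inner unit normal $\nu$, and that
$f\in C^1(\Ob)$. For $x,y\in\p\Omega$ put
\[
\delta(x,y)=D_f(x,y)+\nu(x)\cdot(y-x).
\]
Let $Z(x,h)$ be the orthogonal projection of
$\{y-x:y\in\p\Omega,\ \delta(x,y)<h\}$ onto $\nu(x)^\perp$, let $|Z(x,h)|$ be
its $(n-1)$-dimensional measure, and set
\[
\beta(x,h)=\frac{h^{n/2}}{|Z(x,h)|}.
\]
In the following conditions, $x$ ranges over $\p\Omega$ and $t$ over $(0,1]$.

\begin{itemize}
\item[(A1)] There is $K$ such that $0<\delta(x,y)\le K\delta(y,x)$ for all
$y\in\p\Omega\setminus\{x\}$.
\item[(A2)] There are $K$ and $\alpha\in(0,1)$ such that
\[
\beta(x,th)\ge K^{-1}t^{1-\alpha}\beta(x,h)\qquad\text{for }0<h\le1/K.
\]
\item[(A3)$_\e$] There is $K_\e$ such that
\[
\frac{Z(x,h)}{\beta(x,h)}\subset K_\e\,t^{-\e}\,\frac{Z(x,th)}{\beta(x,th)}
\qquad\text{for }0<h\le1/K_\e.
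\]
\end{itemize}

Our main result assumes no regularity of $\Omega$ or $f$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex domain and let $f\in C(\Ob)$ be convex. The
following are equivalent.
\begin{itemize}
\item[(a)] There is $\lambda>0$ such that, for every $\Lambda\ge\lambda$, every
$\phi\in\U(\lambda,\Lambda)$ is engulfing.
\item[(b)] $\p\Omega$ is $C^1$, and $f|_{\p\Omega}$ has a convex extension in
$C^1(\Ob)$ for which {\rm(A1)}, {\rm(A2)} and {\rm(A3)}$_\e$ hold for every
$\e>0$.
\end{itemize}
In that case there is $\lambda_0\ge0$ such that, whenever
$\lambda_0<\lambda\le\Lambda$, all members of $\U(\lambda,\Lambda)$ are
engulfing with one constant. If $f=0$, then $\lambda_0=0$.
\end{theorem}

The size of $\lambda$ serves only to guarantee that, for some $\mu>0$,
\begin{equation}\label{S}
D_\phi(x,y)\ge\mu\,\nu(x)\cdot(y-x)\qquad\text{for all }x,y\in\p\Omega.
\end{equation}
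Both implications have more precise forms in terms of \eqref{S}.

For $C^1$ data, fix $\rho\in(0,1)$ with the following properties. The diameter
of $\Omega$ and the oscillation of $\nabla f$ are at most $1/\rho$. For each
$x\in\p\Omega$, in orthonormal coordinates with $x=0$ and $\nu(x)=e_n$, the set
$\Ob\cap\{|y'|<\rho,\ y_n<\rho\}$ is given by $y_n\ge\psi(y')$, where
$|\nabla\psi|\le1$. Under (A1), fix also $h_0\in(0,\min\{\rho,1/K\})$ such that
$\delta(x,y)\ge h_0$ when $|x-y|\ge\rho/2$.

Positive constants depending only on $n,\rho,h_0,K,\alpha,\mu,\lambda,\Lambda$
are called \emph{universal}. They are denoted by $c,C$, and $a\approx b$ means
$ca\le b\le Ca$.

\begin{theorem}\label{suff}
Let $\p\Omega$ and $f$ be $C^1$ and satisfy {\rm(A1)} and {\rm(A2)}. Let
$0<\lambda\le\Lambda$ and $\phi\in\U(\lambda,\Lambda)$. Then $\phi$ is
differentiable at every boundary point. There is a universal $\e>0$ such that,
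if \eqref{S} and {\rm(A3)}$_\e$ hold, then $\phi$ is $\theta$-engulfing,
$[\nabla\phi]_{C^{1/\theta}(\Ob)}\le C$, and
\[
c\,t^{n/2}\le|S_\phi(x,t)|\le C\,t^{n/2}\qquad\text{for }x\in\Ob,\ 0<t\le c.
\]
Here $\theta,c,C$ depend only on $K_\e$ and universal constants.
\end{theorem}

This contains Theorem 2.1 and Corollary 2.4 of \cite{LN}. In their setting one
can take $f=\phi$, by \cite[Lemma 3.4]{LN}. The interior ball condition gives
$\nu(x)\cdot(y-x)\le C|x-y|^2$ on $\p\Omega$. So \eqref{QS} implies \eqref{S}
and $\delta(x,y)\approx|x-y|^2$. Hence $Z(x,h)$ is comparable to a ball of
radius $h^{1/2}$, $\beta(x,h)\approx h^{1/2}$, and all three conditions hold.

\begin{theorem}\label{nec}
Let $\p\Omega$ and $f$ be $C^1$.
\begin{itemize}
\item[(i)] If some $\phi\in\U(\lambda,\Lambda)$ is engulfing and satisfies
\eqref{S}, then {\rm(A1)} and {\rm(A2)} hold.
\item[(ii)] If {\rm(A3)}$_\e$ fails for some $\e>0$, then for every $\lambda>0$
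there are $\Lambda\ge\lambda$ and $\phi\in\U(\lambda,\Lambda)$ such that $\phi$
is not engulfing.
\end{itemize}
\end{theorem}

As in \cite{LN}, engulfing places the equation in the framework of \cite{CW}.

\begin{corollary}\label{hom}
Under all the hypotheses of Theorem~\ref{suff}, the function
$D_\phi(x,y)+D_\phi(y,x)$ is a quasi-distance which makes $\Ob$, with Lebesgue
measure, a space of homogeneous type. The maximal operator over the sections of
$\phi$ is of weak type $(1,1)$ and is bounded on $L^p(\Omega)$ for $p>1$.
\end{corollary}

For zero boundary values the conditions involve only the caps of $\Omega$.
Condition (A1) is then closely related to Benoist's quasisymmetric convexity
\cite{B}. A smooth convex hypersurface is of \emph{finite type} if no line has
contact of infinite order with it.

\begin{corollary}\label{zero}
Let $f=0$.
\begin{itemize}
\item[(i)] Let $\p\Omega\in C^\infty$ and $\phi\in\U(\lambda,\Lambda)$. Then
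$\phi$ is engulfing if and only if $\p\Omega$ is of finite type and at most one
principal curvature vanishes at each of its points.
\item[(ii)] Let $\Omega=\{|x_1|^p+|x_2|^p<1\}\subset\R^2$, $1<p<\infty$. Then
{\rm(A1)} and {\rm(A2)} hold. All solutions of \eqref{MA}, for all $\lambda$
and $\Lambda$, are engulfing if and only if $p\ge2$.
\end{itemize}
\end{corollary}

Hypothesis \eqref{S} cannot be dropped from Theorem~\ref{suff}, and $\lambda_0$
cannot always be zero. Indeed, Savin and Zhang \cite[Section 4]{SZ2} showed
that on a small ball $B_r(re_n)$ the solution of $\det D^2\phi=1$ with
$f=x_n/|\log x_n|$ belongs to no $C^{1,\gamma}(\Ob)$. It is not engulfing, by
Lemma~\ref{qs} below. However, $f|_{\p\Omega}$ is $C^2$, so
$\delta(x,y)\approx|x-y|^2$ and (b) holds. We do not classify individual
solutions that violate \eqref{S}, and we do not determine the best $\e$ in
Theorem~\ref{suff} for given $\lambda$ and $\Lambda$.

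\section{Sections, boundary data and barriers}\label{s3}

\subsection{Standard facts}
We use freely the comparison principle, and the superadditivity and weak
continuity of Monge--Amp\`ere measures. We also use that the inequality
$\det D^2v\ge\lambda$ is preserved under maxima, and the following results; see
\cite{G}.

\begin{itemize}
\item[(F1)] For each bounded $g\ge0$, the problem $\det D^2\phi=g$,
$\phi|_{\p\Omega}=f$ has a unique convex solution $\phi_g\in C(\Ob)$ \cite{H}.
By comparison and Aleksandrov's estimate,
$\|\phi_g-\phi_{g'}\|_\infty\le C(\Omega)\|g-g'\|_{L^1}^{1/n}$.
\item[(F2)] Let $v$ be convex on a bounded convex domain $O$. If $v\ge0$ and
$\det D^2v\ge\lambda$, then $|\{v<h\}|\le Ch^{n/2}$. If $v=0$ on $\p O$ and
$\det D^2v\le\Lambda$, then $|O|\ge c|\min v|^{n/2}$.
\item[(F3)] Let $\phi\in\U(\lambda,\Lambda)$. If every supporting plane at an
interior point lies strictly below $\phi$ on $\p\Omega$, then $\phi$ is
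strictly convex and $C^1$ in $\Omega$ \cite{C1,C2}. In that case, if
$S_\phi(x,2t)\Subset\Omega$ and $y\in S_\phi(x,t)$, then
$S_\phi(x,t)\subset S_\phi(y,Ct)$ \cite{GH}.
\end{itemize}
The constants in (F2) and (F3) depend only on $n,\lambda,\Lambda$.

We identify $\R^{n-1}$ with $\{x_n=0\}$. A \emph{body} in $\R^n$ or $\R^{n-1}$
is a compact convex set with nonempty interior which is symmetric about $0$.
For a body $T\subset\R^n$ put $T'=T\cap\R^{n-1}$ and $b(T)=\max_Tx_n$. Central
slices are the largest, so for every linear function $l\ne0$,
\begin{equation}\label{slice}
|T|\approx b(T)|T'|,\qquad |T\cap\{|l|\le s\}|\le\frac{ns}{\max_Tl}\,|T|.
\end{equation}
If $A\subset B$ are bodies in $\R^{n-1}$, then $B$ is covered by at most
$3^n|B|/|A|$ translates of $A$. Hence, for any body $X$ in $\R^{n-1}$ or $\R^n$,
\begin{equation}\label{cover}
|B+X|\le3^n\frac{|B|}{|A|}\,|A+X|.
\end{equation}

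A $\theta$-engulfing function satisfies $D_\phi(y,x)\le\theta D_\phi(x,y)$. The
following converse is essentially due to Forzani and Maldonado \cite{FM1,FM2}.

\begin{lemma}\label{qs}
Let $w$ be convex and differentiable on a convex set $G$, and suppose that
$D=D_w$ satisfies $D(x,y)\le KD(y,x)$ on $G\times G$. For points of $G$ and
$0<t\le1$, the following hold with $C=C(K)$.
\begin{itemize}
\item[(i)] $t^{1+K}D(x,y)\le D(x,x+t(y-x))\le t^{1+1/K}D(x,y)$.
\item[(ii)] $D(y,z)\le C(D(x,y)+D(x,z))$.
\item[(iii)] $D(x,x-e)\le CD(x,x+e)$.
\item[(iv)] If $G=\Ob$, then $[\nabla w]_{C^{1/K}(\Ob)}\le C'\osc w$, where $C'$
depends only on $K$ and the inradius and diameter of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g(t)=D(x,x+t(y-x))$ satisfies $(1+1/K)g\le tg'\le(1+K)g$. This
gives (i). With $m=(y+z)/2$, it follows that
\[
(1-2^{-1/K})D(y,z)\le D(y,z)-2D(y,m)=w(y)+w(z)-2w(m).
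\]
The right side is at most $D(x,y)+D(x,z)$, and at most $2\osc w$. This proves
(ii) and $D\le C\osc w$. For (iii), note that
$D(x,x-e)\le D(x+e,x-e)\le2^{1+K}D(x+e,x)$.

For (iv), let $B_r(x_0)\subset\Omega$. We may assume $t:=2|x-z|/r\le1$. The
ball $x+t(B_{r/2}(x_0)-x)$ lies in $z+t(B_r(x_0)-z)$. By (i), the affine
function $D(x,\cdot)-D(z,\cdot)$ is bounded on this ball by $Ct^{1+1/K}\osc w$.
Its gradient $\nabla w(z)-\nabla w(x)$ is therefore bounded by
$Cr^{-1}t^{1/K}\osc w$.
\end{proof}

\subsection{The boundary data}
Let $f\in C^1(\Ob)$, and let $\phi\in\U(\lambda,\Lambda)$ be differentiable at
the points of $\p\Omega$. Fix $B_r(x_0)\subset\Omega$ and define
$\lambda_0\ge0$ by
\[
\tfrac12r^2\lambda_0^{1/n}=\max f-\min_{x\in\p\Omega}
\big[f(x)+\nabla f(x)\cdot(x_0-x)\big].
\]
Thus $\lambda_0=0$ if $f=0$. Comparison with a paraboloid gives
$\phi(x_0)\le\max f-\frac12r^2\lambda^{1/n}$. By convexity,
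\begin{equation}\label{hopf}
(\nabla f-\nabla\phi)(x)\cdot(x_0-x)\ge
\tfrac12r^2(\lambda^{1/n}-\lambda_0^{1/n})\qquad\text{on }\p\Omega.
\end{equation}

From now on assume also $\p\Omega\in C^1$. Then $\nabla f-\nabla\phi=a\nu$ on
$\p\Omega$ for a scalar function $a$, and
\[
D_\phi(x,y)=D_f(x,y)+a(x)\,\nu(x)\cdot(y-x)\qquad\text{for }x,y\in\p\Omega.
\]
By \eqref{hopf}, \emph{if $\lambda>\lambda_0$, then \eqref{S} holds with $\mu$
independent of $\phi$ and $\Lambda$}. Moreover, if \eqref{S} holds and
$|a|\le L$, then
\begin{equation}\label{equiv}
D_\phi\approx\delta\qquad\text{on }\p\Omega\times\p\Omega,
\end{equation}
with constants depending only on $\mu$ and $L$.

When we work at a boundary point, we take it as the origin, with $\nu(0)=e_n$.
We subtract an affine function from $f$ and $\phi$ so that $f(0)=0$ and
$\nabla f(0)=0$. For $y\in\R^{n-1}$ with $|y|<\rho$, put
\[
\hat y=(y,\psi(y)),\qquad F(y)=f(\hat y)+(1+\rho^{-1})\psi(y).
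\]
A direct computation gives
\[
D_F(y,z)=D_f(\hat y,\hat z)+\big(1+\rho^{-1}+\p_nf(\hat y)\big)
\sqrt{1+|\nabla\psi(y)|^2}\;\nu(\hat y)\cdot(\hat z-\hat y).
\]
Hence
\begin{equation}\label{F}
\delta(\hat y,\hat z)\le D_F(y,z)\le C\delta(\hat y,\hat z).
\end{equation}
In particular $F$ is convex and $\psi\le F$.

Assume (A1), so that Lemma~\ref{qs} applies to $F$. For $0<h<h_0$ define the
body
\[
Y_h=\{y\in\R^{n-1}:|y|<\rho,\ F(y)\le h,\ F(-y)\le h\}.
\]
It contains a ball of radius $ch$ about $0$. By parts (iii) and (i) of the
lemma, there is $\gamma\in(0,1)$ such that
\begin{equation}\label{Y}
\tfrac12Y_h\subset Z(0,h)\subset CY_h,\qquad
t^{1-\gamma}Y_h\subset Y_{th}\subset t^\gamma Y_h\quad(0<t\le1).
\end{equation}
Up to constants, we may therefore replace $Z(0,h)$ by $Y_h$ and $\beta(0,h)$ by
$\beta(h):=h^{n/2}/|Y_h|$ in (A2) and (A3)$_\e$. Also,
\begin{equation}\label{bdry}
y'\in C\Big(1+\frac{\delta(0,y)}h\Big)Y_h,\qquad0\le y_n\le\delta(0,y)
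\qquad\text{for all }y\in\p\Omega.
\end{equation}
For $\delta(0,y)<h_0$ this follows from $F(\pm y')\le C\delta(0,y)$ and
convexity. Otherwise it follows from $|y'|\le1/\rho\le C\delta(0,y)$.

For the sections of $\phi$ at the origin we use the notation
\[
u=D_\phi(0,\cdot),\quad S_h=\{u<h\},\quad
T_h=\overline{S_h}-\overline{S_h},\quad b(h)=b(T_h)=\sup_{S_h}x_n.
\]
By convexity, $tT_h\subset T_{th}\subset T_h$ for $t\le1$, and
\begin{equation}\label{ray}
x\in\frac{u(x)}h\,T_h\qquad\text{whenever }u(x)\ge h.
\end{equation}
Suppose again that \eqref{S} holds and $|a|\le L$. Then $u$ has bounded slope at
both ends of every chord, so it is Lipschitz. For $y\in Y_{ch}$, the points
$\hat y$, $\psi(y)e_n$ and $che_n$ all lie in $S_h$. Together with
\eqref{equiv} and \eqref{bdry}, this gives
\begin{equation}\label{contain}
Y_h\cup\{he_n\}\subset CT_h,\qquad
S_s\cap\p\Omega\subset C\Big(Y_s+\frac shT_h\Big)\quad(0<s\le h<h_0).
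\end{equation}
Here $C$ depends on $\phi$ only through $\mu$ and $L$.

\subsection{Barriers}
In this subsection we assume (A1) and (A2), and we put
$\eta=\min\{\gamma,\alpha/n\}$. For every body $T\subset\R^n$ containing $Y_h$,
\begin{equation}\label{vol}
|Y_{th}+t^{1-\eta}T|\le Ct^{n/2}|T|\qquad(0<t\le1).
\end{equation}
Indeed, \eqref{cover} with $A=tY_h$, $B=tT'$ and $X=Y_{th}\supset A$ gives
\[
|Y_{th}+tT'|\le C\frac{|Y_{th}|}{|Y_h|}|T'|\le Ct^{n/2-1+\alpha}|T'|.
\]
So $|Y_{th}+tT|\le Ct^{n/2+\alpha}|T|$ by \eqref{slice}, and it remains to note
that $Y_{th}+t^{1-\eta}T\subset t^{-\eta}(Y_{th}+tT)$.

In the next two lemmas, the constants also depend on a given number $M\ge1$.

\begin{lemma}\label{barrier}
Let $\Theta_s$, $0<s\le h$, be bodies in $\R^n$ such that, for $0<t\le1$,
\[
M^{-1}t^{1-\eta/2}\Theta_s\subset\Theta_{ts}\subset M\Theta_s,\qquad
|\Theta_s|\le M(s/h)^{n/2}|\Theta_h|.
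\]
\begin{itemize}
\item[(i)] There is a convex function $W\ge0$ on $\R^n$ such that $W\le s$ on
each $\Theta_s$ and $\det D^2W\ge ch^n|\Theta_h|^{-2}$.
\item[(ii)] Suppose that $|\Theta_h|\le Mh^{n/2}$, and let $z\in\Theta_h$ with
$z_n\ge b(\Theta_h)/M$. For a large $R=R(n,\eta,M,\Lambda)$, the function
\[
W_*(x)=W\Big(\frac x2+\frac{Rx_n}{2z_n}z\Big)
\]
satisfies $\det D^2W_*\ge\Lambda$, and $W_*\le s/2+Chx_n/z_n$ on
$\Theta_s\cap\{x_n\ge0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s_j=2^{-j}h$. By John's lemma there are Euclidean norms $|\cdot|_j$ whose
unit balls lie between $M\Theta_{s_j}$ and $\sqrt nM\Theta_{s_j}$. Then
$|x|_{j+1}\le C_0|x|_j$ for some $C_0\ge1$. Let $\Psi(r)=(r-1)_+^2$ for
$r\le3C_0$, continued by its tangent line, and put
\[
W(x)=h(|x|_0-1)_+^2+\sum_{j\ge1}s_j\Psi(|x|_j).
\]
For $x\in\Theta_s$ the terms with $s_j\ge s$ vanish, and the others are at most
$Cs_j(s/s_j)^{1-\eta/2}$. Thus $W\le Cs$ on $\Theta_s$. In the same way,
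$W\le CR^2h$ on $R\Theta_h$ for $R\ge1$.

Since $|\Theta_s|\to0$, almost every $x$ has a first index $j$ with $|x|_j>2$.
Hence the open sets $\{|x|_0>2\}$ and $\{2<|x|_j<3C_0\}$, $j\ge1$, cover almost
all of $\R^n$. On the $j$-th set, the $j$-th term has Hessian determinant at
least $cs_j^n|\Theta_{s_j}|^{-2}\ge ch^n|\Theta_h|^{-2}$. Superadditivity
gives (i), after dividing $W$ by a constant.

The linear map in (ii) has determinant $2^{-n}(1+R)$, which gives the first
assertion. By convexity,
\begin{equation}\label{split}
W_*(x)\le\tfrac12W(x)+\tfrac12W\big(Rx_nz/z_n\big).
\end{equation}
For $0\le x_n\le Mz_n$, the last term is at most
$\frac{x_n}{Mz_n}W(MRz)\le Chx_n/z_n$.
\end{proof}

\begin{lemma}\label{comp}
Let $0<h<h_0$, and let $T\subset\R^n$ be a body. Let $v\in C(\Ob)$ be convex,
with $v\ge0$ on $\p\Omega$ and $\det D^2v\le\Lambda$ in $O=\Omega\cap\{v<h\}$.
Assume that
\[
Y_h\cup O\subset MT,\qquad
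\p\Omega\cap\{v<s\}\subset M\Big(Y_s+\frac shT\Big)\quad\text{for }0<s\le h.
\]
\begin{itemize}
\item[(i)] If $|T|\le Mh^{n/2}$, then $v\ge-Chx_n/b(T)$ in $\Omega$.
\item[(ii)] If $|T|\le ch^{n/2}$ with $c$ small, then $v\ge hx_n/(2Mb(T))$ in
$O$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Y} and \eqref{vol}, Lemma~\ref{barrier} applies to
$\Theta_s=M(Y_s+(s/h)^{1-\eta}T)$, and $|\Theta_h|\le C|T|$. In case (i), let
$z$ be a highest point of $\Theta_h$ and $w=W_*-Chx_n/z_n$. In case (ii), let
$w=W/2+hx_n/(2Mb(T))$. In both cases $\det D^2w\ge\Lambda$, and $w\le s$ on
$M(Y_s+\frac shT)\cap\{x_n\ge0\}$ for $0<s\le h$. Thus $w\le v$ on $\p O$, and
the comparison principle gives $w\le v$ in $O$. Outside $O$, (i) is trivial.
\end{proof}

\section{Geometric properties of sections}\label{s4}

Throughout this section the data are $C^1$ and satisfy (A1) and (A2), and
$\phi\in\U(\lambda,\Lambda)$.

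\subsection{Gradient bound and volume of boundary sections}

\begin{lemma}\label{lip}
The function $\phi$ is differentiable at each boundary point, and
$|\nabla\phi-\nabla f|\le C$ on $\p\Omega$. If \eqref{S} holds, then
\begin{equation}\label{Tvol}
|S_h|\approx|T_h|\approx h^{n/2}\qquad\text{for }0<h<h_0.
\end{equation}
The constants in \eqref{Tvol} depend on $\Lambda$ only through upper bounds for
$|\nabla\phi-\nabla f|$ on $\p\Omega$ and for $\det D^2\phi$ in $S_h$.
\end{lemma}

\begin{proof}
The function $v=\phi+x_n$ equals $\delta(0,\cdot)$ on $\p\Omega$. By
\eqref{bdry}, Lemma~\ref{comp}(i) applies with $T=\overline B_{1/\rho}$ and
$h=h_0/2$. It gives $\phi\ge-Cx_n$. Thus $\phi$ has a supporting plane of
bounded slope at every boundary point, and so it is Lipschitz.

The functions $\phi(tx)/t$ then converge as $t\to0$, uniformly on bounded parts
of their domains, to a convex $1$-homogeneous Lipschitz function on
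$\{x_n\ge0\}$ which vanishes on $\{x_n=0\}$. This limit is bounded, hence
constant, on each horizontal hyperplane. So it is a multiple of $x_n$. This
proves the first assertion.

John's lemma gives $|S_h|\approx|T_h|$, and (F2) gives the upper bound in
\eqref{Tvol}. By \eqref{contain}, Lemma~\ref{comp} applies to $v=u$ and
$T=T_h$. If $h^{-n/2}|T_h|$ were small, part (ii) would contradict
$\nabla u(0)=0$.
\end{proof}

\subsection{Localization}
We assume \eqref{S} for the rest of this section. For a unit vector
$\xi\in\R^{n-1}$ put
\[
\omega(s)=\max_{x\in T_s'}\xi\cdot x,\qquad\zeta(s)=\max_{x\in Y_s}\xi\cdot x.
\]
The next lemma is the main estimate. It says that in a direction where a section
is much wider than its trace on the boundary, it shrinks faster than in the
normal direction. Condition (A3)$_\e$ is not used.

\begin{lemma}\label{decay}
There are universal $\kappa>0$ and $C_1$ with the following property. If
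$h=tH$, where $0<t\le1$ and $0<H<h_0$, and if $t\,\omega(H)\ge C_1\zeta(h)$,
then
\[
\Big(\frac{\omega(h)}{\omega(H)}\Big)^{1+\kappa}\le Ct^\kappa\,\frac{b(h)}{b(H)}.
\]
\end{lemma}

\begin{proof}
Take $\xi=e_1$. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\omega(s)=\min_{a\in\R}\max_{T_s}|x_1-ax_n|.
\end{equation}
The function $p_s=s/\omega(s)$ is continuous and nondecreasing, and
$p_H\le h/(C_1\zeta(h))$. Let $M\ge8$ be a constant, to be chosen in Step 3
independently of $C_1$. By \eqref{equiv} and \eqref{bdry}, we can take $C_1$ so
large that, for $|p|\le Mp_H$,
\begin{equation}\label{small}
|px_1|\le\tfrac12(u+h)\ \text{ on }\p\Omega,\qquad
|p|\zeta(s)\le s\ \text{ for }h\le s\le H.
\end{equation}
For such $p$ define
\[
q(p)=\sup_{x\in\Omega}\frac{px_1-u(x)-h}{x_n},\qquad
\A(p)=\frac{q(p)+q(-p)}p\quad(p>0).
\]
The supremum is finite, by \eqref{small}, the Lipschitz bound and
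$\dist(x,\p\Omega)\le x_n$. The function $\A$ is nondecreasing because
$u+h\ge0$. Fix $s\in[h,H]$.

\emph{Step 1: $\A(8p_s)\ge\omega(s)/(2b(s))$.}
Let $p=8p_s$ and $a=(q(p)-q(-p))/(2p)$. On $S_s$ we have
$\pm px_1-q(\pm p)x_n\le2s$, that is,
\[
|x_1-ax_n|\le2s/p+\tfrac12\A(p)x_n.
\]
By \eqref{HB}, $\omega(s)\le\omega(s)/2+\A(p)_+b(s)$, as claimed.

\emph{Step 2: $\A(c_1p_s)\le C\omega(s)/b(s)$ for a small universal $c_1$.}
Let $p=c_1p_s$, let $a$ attain the minimum in \eqref{HB}, and let
$l=\pm p(x_1-ax_n)$. Then $|l|\le c_1s$ on $T_s$. By \eqref{ray},
$|l|\le c_1u$ outside $S_s$. By \eqref{contain}, $|pa|\le Cc_1$. So for small
$c_1$, \eqref{S} and \eqref{small} give $|l|\le\frac34(u+h)$ on $\p\Omega$.

Thus $v=4(u+h-l)$ satisfies $v\ge u$ on $\p\Omega$ and outside $S_s$.
Lemma~\ref{comp}(i), at height $s$ and with $T=T_s$, yields
$v\ge-Csx_n/b(s)$. This means that $q(\pm p)\le\pm pa+Cs/b(s)$. We add the two
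inequalities.

\emph{Step 3: $\A(Mp_s/2)\le\A(Mp_s)-c\,\omega(s)/b(s)$ for a large universal
$M$.} Let $p=\pm Mp_s$ and
\[
l=px_1-q(p)x_n,\qquad v=2(u+h)-l,\qquad T=T_s\cap\{|l|\le s\}.
\]
Since $l\le u+h$, we have $v\ge\max\{u+h,|l|\}$. Hence $\{v<s\}\subset T$. By
\eqref{contain} and \eqref{small}, $Y_s\subset CT$.

Let $y\in\p\Omega$ with $v(y)<\sigma\le s$. Then $y'\in CY_\sigma$ and
$y_ne_n\in C\frac\sigma sT_s$, by \eqref{bdry} and \eqref{contain}. Moreover
$|l(y_ne_n)|\le|l(y)|+|py_1|\le2\sigma$. So $y\in C(Y_\sigma+\frac\sigma sT)$.
Thus Lemma~\ref{comp} applies to $v$ and $T$ at height $s$, with constants
independent of $M$.

By \eqref{HB}, $\max_{T_s}|l|\ge Ms$, so $|T|\le Cs^{n/2}/M$ by \eqref{slice}.
Fix $M$ so large that Lemma~\ref{comp}(ii) applies. We get $v\ge csx_n/b(s)$ in
$\{v<s\}$. Elsewhere $v\ge\max\{s,u\}\ge sx_n/b(s)$ by \eqref{ray}. Therefore
$2q(p/2)\le q(p)-cs/b(s)$. We add the inequalities for the two signs of $p$.

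\emph{Step 4: Iteration.} Steps 2 and 3 and monotonicity give
$(1+c)\A(c_1p_s)\le\A(Mp_s)$. In other words,
\[
\A(p)\le(1+c)^{-1}\A(Mp/c_1)\qquad\text{for }c_1p_h\le p\le c_1p_H.
\]
If $8p_h\le c_1p_H$, we iterate this from $p=8p_h$, and use Step 1 at $s=h$ and
Step 2 at $s=H$. We obtain, for a universal $\kappa>0$,
\[
\frac{\omega(h)}{b(h)}\le C\Big(\frac{p_h}{p_H}\Big)^\kappa\frac{\omega(H)}{b(H)}.
\]
If $8p_h>c_1p_H$, the same inequality follows from $h/b(h)\le H/b(H)$. Since
$p_h/p_H=t\,\omega(H)/\omega(h)$, the lemma is proved.
\end{proof}

We now fix $\e=\frac12\min\{\gamma,\alpha\kappa/(1+\kappa)\}$ and assume
(A3)$_\e$.

\begin{proposition}\label{loc}
There are $h_1,c,C$, depending only on $K_\e$ and universal constants, such that
at every boundary point and for $0<h\le h_1$,
\[
cY_h\subset T_h'\subset CY_h,\qquad c\beta(h)\le b(h)\le C\beta(h).
\]
\end{proposition}

\begin{proof}
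Put $h_1=\min\{h_0/2,1/K_\e\}$. Let $N(h)=\max_\xi\omega(h)/\zeta(h)$, which is
the least number with $T_h'\subset N(h)Y_h$. By \eqref{slice}, \eqref{contain}
and \eqref{Tvol},
\begin{equation}\label{ratio}
c\le\beta(h)/b(h)\le CN(h)^{n-1}.
\end{equation}
It therefore suffices to bound $\Phi(h)=N(h)^{1+\kappa}\beta(h)/b(h)$.

Let $h=tH$ with $H\le h_1$, and let $\xi$ attain $N(h)$. If
$t\,\omega(H)<C_1\zeta(h)$, then $N(h)\le C_1/t$, and
$\Phi(h)\le Ct^{-n-\kappa}$ by \eqref{ratio}. Otherwise we use
Lemma~\ref{decay}, (A3)$_\e$ and (A2), in this order:
\begin{align*}
\frac{\Phi(h)}{\Phi(H)}
&\le Ct^\kappa\Big(\frac{\zeta(H)}{\zeta(h)}\Big)^{1+\kappa}
\frac{\beta(h)}{\beta(H)}\\
&\le C(K_\e t^{-\e})^{1+\kappa}\Big(\frac{t\beta(H)}{\beta(h)}\Big)^\kappa
\le CK_\e^{1+\kappa}t^{\alpha\kappa/2}.
\end{align*}
Fix $t<1$ so that the last expression is at most $1$. Then
$\Phi(tH)\le\max\{\Phi(H),Ct^{-n-\kappa}\}$ for all $H\le h_1$. Since
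$N(H)\le C/H$, the function $\Phi$ is bounded on $[th_1,h_1]$. Hence it is
bounded on $(0,h_1]$.
\end{proof}

From here to the end of the section, constants may depend on $K_\e$. By
Proposition~\ref{loc}, (A2), (A3)$_\e$ and \eqref{Y},
\begin{equation}\label{bgrow}
c\,t^{1-\alpha}\le b(th)/b(h)\le Ct^{\gamma/2}\qquad(0<t\le1,\ h\le h_1).
\end{equation}
In particular $b(h)\to0$ as $h\to0$. So $u$ can vanish only on $\p\Omega$, and
by (A1) only at the origin.

\subsection{Dichotomy, volume growth and engulfing}

\begin{lemma}\label{dich}
The function $\phi$ is strictly convex and $C^1$ in $\Omega$. For $x\in\Ob$ and
$0<t\le c$, we have $|S_\phi(x,t)|\approx t^{n/2}$. Moreover, either
$S_\phi(x,2t)\Subset\Omega$, or $S_\phi(x,t)\subset S_\phi(z,Ct)$ for some
$z\in\p\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lip} we may assume $x\in\Omega$. Let $D$ be $\phi$ minus a
supporting affine function at $x$. Put the origin at a point where
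$\bar h=\min_{\p\Omega}D$ is attained. Then
\[
D(y)=u(y)-ay_n+\bar h
\]
for some $a$, and $a>0$ because $D(x)=0<u(x)$. Since $D\ge0$ and
$\nabla u(0)=0$, it follows that $\bar h>0$. Now (F3) gives the first
assertion.

The upper volume bound is (F2). If $t\ge2\bar h$, then
$S_\phi(x,t)\supset S_{t/2}$. If $t<2\bar h$, then
$S_\phi(x,t/2)\Subset\Omega$. So the lower bound follows from \eqref{Tvol} or
from (F2).

Finally, suppose that $\bar h\le2t$. From $D\ge0$ on $S_t$ we get
$ab(t)\le3t$. By \eqref{bgrow}, $D\ge(R-CR^{1-\alpha})t>2t$ on $\{u=Rt\}$ for a
large constant $R$. The convex set $\{D\le2t\}$ contains $0$, so it lies in
$S_{Rt}$.
\end{proof}

\begin{lemma}\label{beng}
If $y\in S_s$ and $s\le c$, then $S_s\subset S_\phi(y,Cs)$.
\end{lemma}

\begin{proof}
Extend $u$ to $\R^n$ as the supremum of its tangent planes. The extension is
convex and Lipschitz, so $u\le CF$ where $F$ is defined. Let $P=\nabla u(y)$.

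We first bound $P$ in tangential directions. By \eqref{bgrow}, there is a
constant $R$ with $b(Rs)\ge2b(s)$. Let $z$ be a highest point of
$\overline{S_{Rs}}$. Then $y=y''+rz$, with $0\le r\le1/2$ and
$y''\in T_{Rs}'\subset CY_s$. For $e\in Y_s$, \eqref{Y} gives
\[
P\cdot e\le u(y+e)\le\tfrac12u(2y''+2e)+\tfrac12u(2rz)\le Cs.
\]

Let $h=Ms$ with $M\ge R$. Since $T_h'\subset CM^{1-\gamma}Y_s$, we can fix $M$
so that $|P\cdot e|\le h/8$ on $T_h'$. Now let $z$ be a highest point of
$\overline{S_h}$, and let $m=P\cdot z/b(h)$. Then
\[
|P\cdot x-mx_n|\le h/8\qquad\text{on }\overline{S_h}.
\]
We claim that $|m|b(h)\le Ch$. If $m\ge0$, this follows from
\[
h\ge P\cdot(z-y)\ge mb(h)/2-h/8.
\]
If $m<0$, then on $\overline{S_h}$,
\[
D_\phi(y,x)=D_\phi(y,0)+u(x)-P\cdot x\ge u(x)+|m|x_n-h/8.
\]
So $S_\phi(y,h/2)$ misses $\{u=h\}$, and it lies in $S_h\cap\{|m|x_n\le h\}$.
Its volume is at least $ch^{n/2}$, and \eqref{slice} gives the claim.

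Thus $|P\cdot x|\le Ch$ on $S_h$, and $D_\phi(y,\cdot)\le Cs$ on $S_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Differentiability and the volume bounds are contained in Lemmas~\ref{lip}
and~\ref{dich}. Let $y\in S_\phi(x,t)$. If $t\ge c$, then
$S_\phi(y,Ct)=\Ob$ by the Lipschitz bound. If $S_\phi(x,2t)\Subset\Omega$, we
use (F3). In the remaining case, Lemmas~\ref{dich} and~\ref{beng} give
$z\in\p\Omega$ with
$S_\phi(x,t)\subset S_\phi(z,Ct)\subset S_\phi(y,C't)$. The H\"older estimate
follows from Lemma~\ref{qs}(iv).
\end{proof}

\section{Necessity of the conditions}\label{s5}

\subsection{Sections of an engulfing solution}
The following lemma contains Theorem~\ref{nec}(i).

\begin{lemma}\label{conv}
Let the data be $C^1$, and let $\phi\in\U(\lambda,\Lambda)$ be
$\theta$-engulfing and satisfy \eqref{S}. Then {\rm(A1)} holds. At every
boundary point and for $h\le c$, we have $T_h'\subset CY_h$,
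$b(h)\approx\beta(h)$, and, with $\alpha=1/(1+\theta)$,
\begin{equation}\label{two}
c\,t^{1-\alpha}\le\beta(th)/\beta(h)\le Ct^\alpha\qquad(0<t\le1).
\end{equation}
The constants depend only on $\Omega,f,\theta,\mu,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{qs}(iv), $\phi$ is bounded in $C^{1,1/\theta}(\Ob)$. So
\eqref{equiv} holds, and $\delta(x,y)\le C\delta(y,x)$. By \eqref{F},
Lemma~\ref{qs} applies to $F$ at every boundary point.

Suppose that $\delta(x,y)=0$ with $x\ne y$. Then $[x,y]\subset\p\Omega$ and $f$
is affine on this segment. Extend it to a maximal segment with these two
properties, and put the origin at an endpoint. Then $F$ vanishes on a segment
$[0,e]$, hence on $[-e,e]$ by Lemma~\ref{qs}(iii). This contradicts maximality.
So (A1) holds, and with it \eqref{Y} and \eqref{contain}.

\emph{Width.} Let $e\in\p Y_h$ and $y=\hat e$, so that $u(y)\approx h$ and
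$y_n\le h$. We have $\nabla u(y)\cdot y\ge u(y)$, and $|\nabla u(y)|$ is small
for $h\le c$. Hence $\nabla u(y)\cdot e\ge ch$. On the other hand, engulfing
gives
\[
|\nabla u(y)\cdot x|=|u(x)-D_\phi(y,x)+D_\phi(y,0)|\le Ch
\qquad\text{for }x\in S_h.
\]
So $Ce\notin T_h$ for a large $C$. This proves $T_h'\subset CY_h$.

\emph{Volume.} By \eqref{S}, \eqref{ray} and $b(h)\ge ch$, the function
$v=u-c_2hx_n/b(h)$ is nonnegative on $\p\Omega$ and outside $S_h$ if $c_2$ is
small. Let $z$ be a highest point of $\overline{S_h}$. Lemma~\ref{qs}(i) gives
$v(tz)\le(t^{1+1/\theta}-c_2t)h$, so $\min v\le-ch$. Applying (F2) to
$\{v<0\}\subset S_h$ and to $u$, we get $|S_h|\approx h^{n/2}$. Consequently
$b(h)\approx\beta(h)$.

\emph{Height.} Lemma~\ref{qs}(i) gives $t^{1-\alpha}S_h\subset S_{th}$, which
proves the lower bound in \eqref{two}. For the upper bound, let
$y\in S_{th}\setminus\{0\}$, and let $R\ge1$ be maximal with
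$Ry\in\overline{S_h}$. If $R\ge t^{-\alpha}$, then $y_n\le t^\alpha b(h)$.
Otherwise $u(Ry)\le R^{1+\theta}th<h$, so $Ry\in\p\Omega$. Then \eqref{S} gives
$\mu y_n\le R^\theta th\le t^\alpha h\le Ct^\alpha b(h)$.
\end{proof}

\subsection{Solutions with prescribed sections}
We now assume (A1) and \eqref{two}, the latter at every boundary point and for
$h<h_0$. As before, $\eta=\min\{\gamma,\alpha/n\}$. We shall lower a given
solution so that its sections at the origin contain a chain of ellipsoids, whose
angular size seen from the origin decreases slowly. The tool is an obstacle
problem of the type studied by Lee \cite{Lee}.

\begin{lemma}\label{constr}
Let $0<\e\le\eta/2$. There are constants $\Lambda_1,c,C,C_2$, depending only on
$\Omega,f,\e,\lambda,\mu,L$, with the following property. Let
$\Lambda\ge\Lambda_1$ and $0<h<h_0$. Let $\phi\in\U(\lambda,\Lambda)$ satisfy
\eqref{S} and
\[
|\nabla\phi-\nabla f|\le L\ \text{ on }\p\Omega,\qquad
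\det D^2\phi=\lambda\ \text{ in }S_h\cap\Omega.
\]
Then for each $0<\tau\le c$ there is $\tilde\phi\in\U(\lambda,\Lambda)$ with
$|\tilde\phi-\phi|\le h$ whose bodies $\tilde T_s$ at the origin satisfy, for
every $N\ge1$,
\begin{equation}\label{impl}
\tilde T'_{C_2\tau h}\subset NY_{C_2\tau h}\quad\Longrightarrow\quad
\tau^\e\,\frac{\beta(\tau h)}{\beta(h)}\,Y_h\subset CN^nY_{\tau h}.
\end{equation}
\end{lemma}

\begin{proof}
No constant in this proof depends on $\Lambda$. Write $T=T_h$. By
Lemma~\ref{lip}, $|T|\approx h^{n/2}$. By John's lemma there is a point $z$ with
$z+\frac1{2n}T\subset\overline{S_h}$. In particular $z_n\ge b(h)/(2n)\ge ch$.

\emph{Step 1: The prescribed shapes.} For $0<t\le1$ let
\[
V_t=[-z,z]+t^\e T,\qquad Q_t=Y_{th}+r(t)V_t,
\]
where $r(t)>0$ is determined by $|Q_t|=t^{n/2}|Y_h+V_1|$. Thus $r(1)=1$,
$T\subset Q_1\subset CT$, $|Q_t|\approx(th)^{n/2}$, and
$b(Q_t)\approx r(t)z_n$. We claim that
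\begin{equation}\label{r}
c\,\sigma^{1-\eta}\le r(\sigma t)/r(t)\le C\sigma^{\eta/2}\qquad(0<\sigma\le1).
\end{equation}

The function $m(r)=|Y_{\sigma th}+rV_{\sigma t}|$ is a polynomial with
nonnegative coefficients and no constant term. So $m(r)/r$ is nondecreasing.
Also $m(r(\sigma t))=\sigma^{n/2}|Q_t|$. By \eqref{vol},
\[
m(\sigma^{1-\eta}r(t))\le|Y_{\sigma th}+\sigma^{1-\eta}Q_t|
\le C\sigma^{n/2}|Q_t|.
\]
Since $V_{\sigma t}\supset\sigma^{\eta/2}V_t$, \eqref{cover} and the upper bound
in \eqref{two} give
\[
m(\sigma^{\eta/2}r(t))\ge\sigma^{n\eta}|Y_{\sigma th}+r(t)V_t|
\ge c\,\sigma^{n\eta}\frac{|Y_{\sigma th}|}{|Y_{th}|}|Q_t|
\ge c\,\sigma^{n/2}|Q_t|.
\]
These two inequalities prove \eqref{r}. Consequently
\begin{equation}\label{Q}
c\,\sigma^{1-\eta/2}Q_t\subset Q_{\sigma t}\subset CQ_t,\qquad
t^\e r(t)\ge c\,t^{1-\eta/2}.
\end{equation}

\emph{Step 2: A subsolution.} By \eqref{contain} and \eqref{Q}, there is a
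constant $C\ge2$ such that the bodies $\Theta_s=CQ_{s/h}$ contain
$S_s\cap\p\Omega$ for $s\le h$. Apply Lemma~\ref{barrier}(ii) to these bodies
and the point $z$, with $\lambda$ in place of $\Lambda$. We get $W_*\ge0$ with
$\det D^2W_*\ge\lambda$ and
\[
W_*\le U-u/2\quad\text{on }\p(S_h\cap\Omega),\qquad
\text{where }U=u+Chx_n/z_n.
\]
By comparison, $W_*\le U$ in $S_h$. Define $\underline u=\max\{W_*,U-h/4\}$ in
$S_h$, and $\underline u=U-h/4$ elsewhere. The two definitions agree near
$\{u=h\}$. So $\underline u$ is convex, and
\[
\det D^2\underline u\ge\lambda,\qquad(U-h/4)_+\le\underline u\le U,\qquad
\underline u=W_*\ \text{ on }\{U\le h/4\}.
\]
If $x\in2Q_t$ and $t\le c$, then the point $Rx_nz/z_n$ in \eqref{split} lies in
$Q_{Ct}$, by \eqref{r}. Hence, for some $C_2\ge1$,
\begin{equation}\label{Wb}
W_*\le C_2th\qquad\text{on }2Q_t,\quad t\le c.
\end{equation}
We also note that $U\le Ch$ on $S_h$, and that $U\le Cs$ on
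$\hat Y_s:=\{\hat y:y\in Y_s\}$.

\emph{Step 3: A chain of ellipsoids.} Choose ellipsoids $E_t$ centered at $0$
with $E_t\subset\frac18Q_t\subset\sqrt nE_t$, and put
\[
G_t=r(t)z+E_t,\qquad G_t^*=r(t)z+2E_t\subset2Q_t.
\]
For $y\in Y_{th}$ and small $t$, \eqref{contain} and \eqref{Q} give
$\hat y-y\in CtT\subset t^\e r(t)T$. So every point of $G_t^*$ has the form
\begin{equation}\label{form}
\tfrac14\hat y+r'(z+t^\e e),\qquad y\in Y_{th},\quad e\in T,\quad
\tfrac34r(t)\le r'\le\tfrac54r(t).
\end{equation}
For small $t$, the point $z+t^\e e$ is interior to $S_h$, and
$r(t)\le Ct^{\eta/2}$ is small. Thus there is $c_3>0$ such that, for $t\le c_3$,
we have \eqref{Wb}, $G_t^*\subset\Omega$, and
\[
U\le Cth+Cr(t)h\le h/4\qquad\text{on }G_t^*.
\]
In particular $\underline u\le C_2th$ on $G_t^*$.

Since $\e>0$, we can fix $M>1$ such that, whenever $Mt\le1$,
\[
r(Mt)\ge2r(t),\qquad r(Mt)\,t^\e T\subset E_{Mt}.
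\]
Then $r(Mt)(z+t^\e e)\in G_{Mt}$, and \eqref{form} shows that
\begin{equation}\label{hull}
G_t^*\subset\operatorname{conv}\big(\{0\}\cup\hat Y_{th}\cup G_{Mt}\big)
\qquad\text{if }Mt\le c_3.
\end{equation}

\emph{Step 4: The obstacle problem.} Let $\tau\le c_3$, and let $I$ be the
finite set of numbers $t=M^j\tau\le c_3$, $j\ge0$. For $t\in I$ define
\[
P_t(x)=th\Big(C_2+C_3\big(\|x-r(t)z\|_{E_t}-1\big)_+^2\Big),
\]
where $\|\cdot\|_{E_t}$ is the norm with unit ball $E_t$, and $C_3$ will be
chosen below. Call a convex function $v\in C(\Ob)$ admissible if
\[
\det D^2v\ge\lambda,\qquad v\le U,\qquad
v\le P_t\ \text{ on }G_t^*\text{ for all }t\in I.
\]
Let $\tilde u$ be the supremum of all admissible functions. The function
$\underline u$ is admissible, and so is $U-k\dist(\cdot,\p\Omega)$ for large
$k$. Hence $\underline u\le\tilde u\le U$, $\tilde u\in C(\Ob)$, and
$\tilde u=U$ on $\p\Omega$. The admissible class is closed under maxima and
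uniform limits, so $\tilde u$ is admissible.

Suppose that $\tilde u$ touches no obstacle at $x\in\Omega$. In a small ball
about $x$, replace $\tilde u$ by the solution of $\det D^2v=\lambda$ with the
same boundary values. The new function is admissible and is not smaller than
$\tilde u$, so it equals $\tilde u$. Thus $\det D^2\tilde u=\lambda$ off the
contact sets. On $\Omega\cap\{\tilde u=U\}$ we have $\p\tilde u\subset\p U$, so
$\det D^2\tilde u\le\Lambda$ there.

Next, $\tilde u\le Cth$ on $G_t^*$ for $t\in I$, with $C$ independent of $C_3$.
For the largest $t\in I$, this follows from $\tilde u\le h/4$ and $t>c_3/M$.
For the others it follows from \eqref{hull}, because $\tilde u\le C_2Mth$ on
$G_{Mt}$. Choose $C_3>C$. Then $\tilde u$ can touch $P_t$ only in the interior
of $G_t^*$, and at such points $\p\tilde u=\{\nabla P_t\}$. Since
\[
\det D^2P_t\le C(th)^n|E_t|^{-2}\le\Lambda_1,
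\]
we conclude that $\lambda\le\det D^2\tilde u\le\Lambda$. As $\phi-U$ is affine,
the function $\tilde\phi=\tilde u+\phi-U$ belongs to $\U(\lambda,\Lambda)$, and
$|\tilde\phi-\phi|\le h/4$.

\emph{Step 5: The sections of $\tilde\phi$.} By Lemma~\ref{lip}, $\tilde\phi$
is differentiable at $0$. Since $\tilde u\ge0=\tilde u(0)$, we have
$D_{\tilde\phi}(0,\cdot)\le\tilde u\le C_2\tau h$ on $G_\tau$. Therefore
$\tilde T_{C_2\tau h}\supset cQ_\tau$.

Assume the left side of \eqref{impl}. Then
\[
c\,\tau^\e r(\tau)Y_h\subset Q_\tau'\subset CNY_{\tau h},\qquad
c(\tau h)^{n/2}\le|Q_\tau|\le Cr(\tau)b(h)N^{n-1}|Y_{\tau h}|.
\]
By \eqref{contain} and \eqref{Tvol}, $b(h)\le C\beta(h)$. So the second relation
gives $\beta(\tau h)/\beta(h)\le CN^{n-1}r(\tau)$, and the first one then gives
the right side of \eqref{impl}.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{nec}(ii)]
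Suppose that for some $\lambda$ all members of all the classes
$\U(\lambda,\Lambda)$ are engulfing. Increasing $\lambda$, we may assume
$\lambda>\lambda_0$. Then they all satisfy \eqref{S} with the same $\mu$. Let
$\phi_0\in\U(\lambda,\lambda)$. Lemma~\ref{conv}, applied to $\phi_0$, gives
(A1) and \eqref{two}. We decrease $h_0$ accordingly.

Suppose also that (A3)$_\e$ fails. We may assume $\e\le\eta/2$. Then there are
boundary points $x_k\to x_\infty$, heights $h_k\to0$ and $\tau_k\in(0,1]$ such
that, at $x_k$,
\begin{equation}\label{bad}
\tau_k^\e\,\frac{\beta(\tau_kh_k)}{\beta(h_k)}\,Y_{h_k}\not\subset
kY_{\tau_kh_k}.
\end{equation}
By \eqref{Y} and \eqref{two}, $\tau_k\to0$. Put
$L=1+\max_{\p\Omega}|\nabla\phi_0-\nabla f|$. Let $\Lambda_1$ be given by
Lemma~\ref{constr}, and fix $\Lambda=\max\{\lambda,\Lambda_1\}$.

We first claim that if $s$ is small, then every $\phi\in\U(\lambda,\Lambda)$
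with $\|\phi-\phi_0\|_\infty<s$ satisfies $|\nabla\phi-\nabla f|\le L$ on
$\p\Omega$. At a boundary point, let $v$ be $\phi$ minus the tangent plane of
$\phi_0$. Then $\{v<s\}\subset S_{\phi_0}(0,2s)$. So Lemma~\ref{comp}(i)
applies with the body $T_{2s}$ of $\phi_0$, whose height is at least
$cs^{1-\alpha}$. It gives $v\ge-Cs^\alpha x_n\ge-x_n$. Since also
$\phi\le\phi_0$, we get $|\nabla\phi(0)-\nabla\phi_0(0)|\le1$. This proves the
claim.

The set $\U(\lambda,\Lambda)$ is closed in $C(\Ob)$. For each integer $\theta$,
its $\theta$-engulfing members form a closed subset. Indeed, they are bounded in
$C^{1,1/\theta}(\Ob)$, and the inequality
$D_\phi(y,z)\le\theta\max\{D_\phi(x,y),D_\phi(x,z)\}$ passes to $C^1$ limits. By
Baire's theorem, there are $\theta$ and a nonempty relatively open set
\[
\mathcal V\subset\{\phi\in\U(\lambda,\Lambda):\|\phi-\phi_0\|_\infty<s\}
\]
all of whose members are $\theta$-engulfing.

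Take a member of $\mathcal V$ and change its density to $\lambda$ in a small
ball $B$ about $x_\infty$. By (F1), the new solution $\phi$ still lies in
$\mathcal V$. The function $D_\phi$ is continuous, and
$D_\phi(x_\infty,\cdot)$ vanishes only at $x_\infty$, by (A1) and because
$b(h)\to0$ in Lemma~\ref{conv}. Hence $S_\phi(x_k,h_k)\subset B$ for large $k$.

Apply Lemma~\ref{constr} at $x_k$, with $h=h_k$ and $\tau=\tau_k$. For large
$k$, the resulting function $\tilde\phi_k$ lies in $\mathcal V$. By
Lemma~\ref{conv}, the left side of \eqref{impl} then holds with $N$ independent
of $k$. The right side contradicts \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (b) and let $\lambda>\lambda_0$. By Lemma~\ref{lip} and \eqref{hopf},
all members of $\U(\lambda,\Lambda)$ satisfy \eqref{S} with the same $\mu$.
Theorem~\ref{suff} gives (a), with a uniform engulfing constant.

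Assume (a). By Lemma~\ref{qs}(iv), the solution in $\U(\lambda,\lambda)$ is a
convex extension of $f|_{\p\Omega}$ in $C^1(\Ob)$. Let $f$ now denote any such
extension, and let $\phi\in\U(\lambda',\lambda')$ with
$\lambda'>\max\{\lambda,\lambda_0\}$. Inequality \eqref{hopf} did not use any
regularity of $\p\Omega$. It shows that $f-\phi$, which vanishes on $\p\Omega$,
has nonzero gradient at each $x\in\p\Omega$. So the boundary of the tangent cone
of $\Omega$ at $x$ lies in a hyperplane, and this cone is a half-space. As
$\Omega$ is convex, $\p\Omega$ is $C^1$. Now $\phi$ satisfies \eqref{S}, and
Theorem~\ref{nec} gives (b).

The second part shows that the conditions hold for every convex $C^1$ extension
once they hold for one. For zero boundary values we may therefore use the
extension $f=0$, and then $\lambda_0=0$.
\end{proof}

\section{Spaces of homogeneous type and zero boundary values}\label{s6}

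\begin{proof}[Proof of Corollary~\ref{hom}]
By Lemma~\ref{dich} and the remark after \eqref{bgrow}, the function
$d(x,y)=D_\phi(x,y)+D_\phi(y,x)$ vanishes only on the diagonal. It is comparable
to $D_\phi$, and it is a quasi-distance by Lemma~\ref{qs}(ii). By
Theorem~\ref{suff}, $|S_\phi(x,t)|\approx\min\{t^{n/2},1\}$ for all $t>0$. So
Lebesgue measure is doubling, and the estimates follow from the maximal theorem
for spaces of homogeneous type \cite{CW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zero}]
Here $F$ is a multiple of $\psi$, and \eqref{S} holds for every solution that is
differentiable at the boundary. We note first that, under (A1), the condition
\begin{equation}\label{super}
\psi(ty)\le Ct^2\psi(y)\qquad(0<t\le1,\ |y|\le c),
\end{equation}
holding uniformly on $\p\Omega$, implies (A3)$_\e$ for all $\e>0$. Indeed, it
gives $Y_{th}\supset ct^{1/2}Y_h$, and therefore
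$\beta(th)\le Ct^{1/2}\beta(h)$.

(i) Let $\phi$ be engulfing. Then (A1) and (A2) hold by Theorem~\ref{nec}. By
Lemma~\ref{qs}(i), $\psi$ vanishes to finite order along every line, so
$\p\Omega$ is of finite type. Suppose that two principal curvatures vanish at
the origin. Since $\psi\ge0$, we have $\psi=O(|y|^4)$ on the corresponding
$2$-plane. Then $|Y_h|\ge ch^{1/2+(n-3)/2}$, that is, $\beta(h)\le Ch$. This
contradicts (A2).

Conversely, let $\p\Omega$ be of finite type. We use a standard estimate; compare
\cite{BNW}. By compactness there is $m$ such that
$\sum_{k=2}^m|g^{(k)}(0)|\ge c$ for all the functions $g(s)=\psi(s\xi)$,
$|\xi|=1$, at all boundary points. On $[0,s]$, the function $g''\ge0$ differs by
$O(s^{m-1})$ from its Taylor polynomial of degree $m-2$. All norms on
polynomials of that degree are equivalent, so for $s\le c$,
\[
\int_0^s(s-r)g''(r)\,dr\approx\int_0^srg''(r)\,dr\approx
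\sum_{k=2}^m|g^{(k)}(0)|s^k.
\]
The two integrals are $D_g(0,s)$ and $D_g(s,0)$. This gives \eqref{super}, and
(A1) for nearby points. For distant points, (A1) follows from strict convexity
and compactness.

If at most one principal curvature vanishes at each point, then
$\psi\approx|y|^2$ near $0$ on an $(n-2)$-dimensional subspace $\Pi$, uniformly
on $\p\Omega$. So $|Y_h|\approx h^{(n-2)/2}\ell(h)$, where $\ell(h)$ is the
width of $Y_h$ orthogonal to $\Pi$. By \eqref{Y},
$\ell(th)\le t^\gamma\ell(h)$, which gives (A2). Theorem~\ref{suff} now applies.

(ii) Near each of the four points of $\p\Omega$ on the axes,
$\psi''(y)\approx|y|^{p-2}$, and therefore
\[
\delta(\hat y,\hat z)\approx(|y|+|z-y|)^{p-2}|z-y|^2.
\]
Elsewhere the curvature is positive and continuous. So (A1) holds. In the plane,
(A2) follows from \eqref{Y}. If $p\ge2$, the formula above gives \eqref{super}.
If $p<2$, then at the four points $|Y_h|\approx h^{1/p}$ and
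$\beta(h)\approx h^{1-1/p}$, so (A3)$_\e$ fails for $\e<2/p-1$. The assertion
follows from Theorems~\ref{suff} and~\ref{nec}.
\end{proof}

\end{document}
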